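\documentclass[a4paper]{article}

\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{mainthm}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rel}{\mathcal{R}}

\title{Ampleness for holonomic approximation through cones of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Massot and Theillière showed that first order holonomic approximation is a
  consequence of convex integration. Their theorem encodes the approximation
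  problem in a differential relation and asserts that this relation is open
  and ample. We give a short proof of this theorem. Every point of a slice of
  the relation is the vertex of a double cone contained in the slice, and a
  midpoint identity shows that the convex hull of this cone is the whole
  space. There is no need to compute the slices or to know that they are
  connected.
\end{abstract}

\section*{Introduction}

\subsection*{Two $h$-principle techniques}

A first order differential relation for maps between manifolds $M$ and $N$ is a
subset $\Rel$ of the jet space $J^1(M,N)$, whose points are the triples
$(x,e,L)$ with $L\in\Hom(T_xM,T_eN)$. Sections of $J^1(M,N)\to M$ with values
in $\Rel$ are its formal solutions, and a map $F$ is a solution when
$j^1F=(F,dF)$ is such a section. Proving an $h$-principle means deforming
formal solutions to solutions. Two of the main tools for this are Gromov's
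convex integration \cite{Gro73,Gro86} and the holonomic approximation theorem
of Eliashberg and Mishachev \cite{EM01,EM02}.

Massot and Theillière proved in \cite{MT} that, for $1$-jets, the first tool
implies the second. They translate holonomic approximation into a relation
$\Rel_{ha}$, and most of their work goes into showing that $\Rel_{ha}$ is
ample. Their proof, the only earlier one we know, has four steps. They describe
each slice by a family of quadratic inequalities. For a one-dimensional target,
they show that the slice is bounded by a hyperbola, which requires inverting a
symmetric operator and computing the sign of a coefficient in two separate
cases. They then prove that slices are star-shaped. Finally they treat a
general target one coordinate at a time, using the sup norm.

This note replaces those four steps by one observation. The jets in $\Rel_{ha}$
are restrictions, to a graph, of linear maps belonging to an \emph{open} set.
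Tilting the graph while keeping the linear map fixed moves the jet along a
whole line inside $\Rel_{ha}$. Perturbing the linear map transversally to the
graph gives all nearby lines through the same jet, and these lines are enough
for ampleness.

The theorem and the relation are due to Massot and Theillière. Our extension
step is a condensed form of their argument: both the orthogonal projection and
the use of a map affine in the transverse coordinates come from
\cite[Section~2.1]{MT}. What we add is the proof of ampleness. Obtaining a
flexible condition by restriction from a higher dimension is itself a classical
idea. It underlies Hirsch's micro-extension trick, recalled at the end of
\cite{EM01}, and the complete subsets of Grassmannians used for directed
embeddings in \cite[Chapter~4]{EM02}. For the convex integration approach to
directed immersions and embeddings, see \cite[Sections~2.4.4 and~2.4.5]{Gro86}
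and \cite{Spr05}. Our proof of the main theorem uses no result from any of
these works.

\subsection*{The holonomic approximation relation}

All maps and sections are smooth. Let $V=\RR^m\times\RR\times\RR^k$, with
coordinates $(x,y,z)$ and the Euclidean norm, and let $p\colon V\to\RR^m$ be
the first projection. The target $\RR^n$ may carry any norm, in particular the
sup norm chosen in \cite{MT}. Linear maps carry the operator norm. We write
$I=[0,1]^m$ and, for $\delta\colon\RR^m\to\RR$,
\[
  A=I\times\{0\}\times\{0\},\qquad A_\delta=\{(x,\delta(x),0)\mid x\in I\}.
\]
Throughout, $\epsilon$ is a positive number and $\sigma=(f,\varphi)$ is a
section of $J^1(V,\RR^n)$ over an open neighborhood $U$ of $A$. So $f$ maps $U$
to $\RR^n$ and $\varphi$ maps $U$ to $\Hom(V,\RR^n)$. A condition involving
$\sigma$ at some point always includes the requirement that this point lie
in~$U$.

\begin{definition}\label{def:problem}
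  Let $f_1$ be an $\RR^n$-valued map defined near $A_\delta$. We say that
  $(\delta,f_1)$ \emph{solves the holonomic $\epsilon$-approximation problem
  for $\sigma$ near $A$} if $|\delta|<\epsilon$ on $I$ and if
  $\|f_1-f\|<\epsilon$ and $\|df_1-\varphi\|<\epsilon$ on a neighborhood of
  $A_\delta$.
\end{definition}

The neighborhood can be taken compact, so these pointwise bounds are equivalent
to strict $C^0$ bounds. For a linear form $Y$ on $\RR^m$, define
\[
  \iota_Y\colon\RR^m\to V,\qquad u\mapsto(u,Yu,0),
\]
and let $G_Y$ be the image of $\iota_Y$. When $Y=d\delta(x)$, this is the
tangent space of $A_\delta$ above $x$.

\begin{definition}[\cite{MT}]\label{def:relation}
  The relation $\Rel_{ha}(\sigma,\epsilon)\subset J^1(\RR^m,\RR\times\RR^n)$
  consists of the jets $\big(x,(y,w),(Y,W)\big)$ such that
  \begin{equation}\label{eq:relation}
    |y|<\epsilon,\qquad \|w-f(x,y,0)\|<\epsilon,\qquad
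    \big\|\big(W\circ p-\varphi(x,y,0)\big)|_{G_Y}\big\|<\epsilon .
  \end{equation}
  A pair $(\delta,h)$ \emph{solves} it if $j^1(\delta,h)$ maps $I$ into
  $\Rel_{ha}(\sigma,\epsilon)$.
\end{definition}

Since the relation turns out to be open, solving it on $I$ is the same as
solving it near $I$.

\begin{mainthm}[Massot--Theillière \cite{MT}]
  The following hold for every $\sigma$ and every $\epsilon>0$.
  \begin{enumerate}
    \item A pair of maps $\delta\colon\RR^m\to\RR$ and $h\colon\RR^m\to\RR^n$
      solves $\Rel_{ha}(\sigma,\epsilon)$ if and only if there is a map $f_1$
      defined near $A_\delta$, with $f_1(x,\delta(x),0)=h(x)$ for $x\in I$,
      such that $(\delta,f_1)$ solves the holonomic $\epsilon$-approximation
      problem for $\sigma$ near $A$.
    \item $\Rel_{ha}(\sigma,\epsilon)$ is an open and ample relation.
  \end{enumerate}
\end{mainthm}

We recall how holonomic approximation over a cube follows.

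\begin{cor}[\cite{EM01}]\label{cor:ha}
  For every $\sigma$ and every $\epsilon>0$, the holonomic
  $\epsilon$-approximation problem for $\sigma$ near $A$ has a solution.
\end{cor}

\begin{proof}
  Taking $y=0$, $w=f(x,0,0)$, $Y=0$ and $W=\varphi(x,0,0)\circ\iota_0$ makes
  the three left-hand sides in \eqref{eq:relation} vanish. This defines a
  formal solution near $I$. The second part of the main theorem and Gromov's
  Theorem~\ref{thm:gromov} below give a solution $(\delta,h)$ near $I$. Extend
  it to $\RR^m$ using a cut-off function equal to $1$ near $I$, and apply the
  first part.
\end{proof}

The relative and parametric versions of this corollary are deduced from the
same main theorem in \cite{MT}, and we do not revisit that deduction.

\subsection*{The mountain path revisited}

The cones are easy to see in the mountain path example discussed in \cite{MT},
where $m=n=1$, $k=0$, $f(x,y)=x$ and $\varphi=0$. The last condition in
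\eqref{eq:relation} reads $|W|<\epsilon\sqrt{1+Y^2}$. By the Cauchy--Schwarz
inequality and its equality case, this region of the $(Y,W)$-plane is the union
of the lines
\[
  W=\alpha+gY,\qquad \alpha^2+g^2<\epsilon^2 .
\]
Each line records the directions of travel on an almost horizontal plane, the
graph of $\alpha\,dx+g\,dy$. The lines through the origin already form a double
cone whose convex hull is $\RR^2$. For instance the direct ascent $(0,1)$ is
the midpoint of $(t,1)$ and $(-t,1)$, which lie in this cone when
$t>1/\epsilon$. They are the two legs of a switchback. The general proof draws
the same picture at each point of each slice.

\paragraph{Outline}
Section~\ref{sec:ample} fixes the vocabulary of ampleness.
Section~\ref{sec:extension} proves an elementary lemma about linear maps and
deduces the first part of the main theorem. Section~\ref{sec:cones} deduces the
second part from the same lemma.

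\section{Ample relations and Gromov's theorem}\label{sec:ample}

We only need maps from an open set $M\subset\RR^m$ to a finite-dimensional
vector space $N$. Given $v\in N$ and a linear form $\ell$ on $\RR^m$, we write
$v\ell$ for the linear map $u\mapsto\ell(u)v$.

\begin{definition}[Gromov \cite{Gro73,Gro86}]
  The \emph{principal subspace} determined by a jet $(x,e,L)$ and a hyperplane
  $\tau\subset\RR^m$ is the affine space of jets $(x,e,L')$ with
  $L'|_\tau=L|_\tau$. A relation $\Rel\subset J^1(M,N)$ is \emph{ample} if, for
  every principal subspace $P$, every connected component of the \emph{slice}
  $\Rel\cap P$ has convex hull $P$.
\end{definition}

If $\tau=\ker\ell$, the maps $L'$ above are exactly the maps $L+v\ell$ with
$v\in N$, and $v$ is an affine coordinate on $P$. Any jet of a given component
can serve as the origin $(x,e,L)$. Hence $\Rel$ is ample as soon as, for every
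$(x,e,L)\in\Rel$ and every $\ell\neq0$, the set
\begin{equation}\label{eq:slice}
  \Omega=\{v\in N\mid (x,e,L+v\ell)\in\Rel\}
\end{equation}
has a connected subset which contains $0$ and has convex hull $N$.

The following theorem is the reason to care about ampleness. We use it only in
Corollary~\ref{cor:ha}.

\begin{theorem}[Gromov {\cite{Gro73,Gro86}, see also
  \cite[Theorem~18.4.1]{EM02}}]\label{thm:gromov}
  If $\Rel\subset J^1(M,N)$ is open and ample, then every formal solution of
  $\Rel$ is homotopic, through formal solutions, to the $1$-jet of a solution.
\end{theorem}

\section{Holonomic approximation}

\subsection{Extending from a graph}\label{sec:extension}

Let $(Y,W)\in\Hom(\RR^m,\RR\times\RR^n)$. We call a linear map
$\Phi\colon V\to\RR^n$ an \emph{extension} of $(Y,W)$ if $\Phi\circ\iota_Y=W$.
Let $\pi_Y\colon V\to V$ be the orthogonal projection onto $G_Y$. It depends
smoothly on $Y$, since
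$\pi_Y=\iota_Y(\iota_Y^{\mathsf T}\iota_Y)^{-1}\iota_Y^{\mathsf T}$.

\begin{lemma}\label{lem:linear}
  For every $\varphi_0\in\Hom(V,\RR^n)$, the map
  \[
    E(\varphi_0,Y,W)=\varphi_0+(W\circ p-\varphi_0)\circ\pi_Y
  \]
  is an extension of $(Y,W)$, and every extension $\Phi$ of $(Y,W)$ satisfies
  \[
    \|E(\varphi_0,Y,W)-\varphi_0\|
    =\big\|(W\circ p-\varphi_0)|_{G_Y}\big\|
    \leqslant\|\Phi-\varphi_0\| .
  \]
  In particular, the last condition in \eqref{eq:relation} holds if and only if
  $(Y,W)$ has an extension $\Phi$ with $\|\Phi-\varphi(x,y,0)\|<\epsilon$.
\end{lemma}

\begin{proof}
  Since $p\circ\iota_Y=\Id$, the extensions are the linear maps which agree
  with $W\circ p$ on $G_Y$. This gives the inequality. It also shows that
  $E(\varphi_0,Y,W)$ is an extension, as $\pi_Y$ is the identity on $G_Y$. The
  equality holds because $\pi_Y$ maps the unit ball of $V$ onto that of $G_Y$.
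\end{proof}

\begin{proof}[Proof of the first part of the main theorem]
  Put $q(x)=(x,\delta(x),0)$, so that $dq(x)=\iota_{d\delta(x)}$. Whenever
  $f_1\circ q=h$ on $I$, the chain rule shows that $df_1(q(x))$ is an extension
  of $(d\delta(x),dh(x))$ for $x$ in the interior of $I$, hence for all
  $x\in I$ by continuity. If moreover $(\delta,f_1)$ solves the approximation
  problem, then $(\delta,h)$ solves $\Rel_{ha}(\sigma,\epsilon)$ by
  Lemma~\ref{lem:linear}.

  Conversely, let $(\delta,h)$ solve $\Rel_{ha}(\sigma,\epsilon)$. For $x$ in
  the neighborhood $q^{-1}(U)$ of $I$, set
  \[
    \Phi_x=E\big(\varphi(q(x)),d\delta(x),dh(x)\big),\qquad
    f_1(x,y,z)=h(x)+\Phi_x\big(0,\,y-\delta(x),\,z\big).
  \]
  Then $f_1$ is smooth and $f_1\circ q=h$. For $x\in I$, the maps $df_1(q(x))$
  and $\Phi_x$ agree on $G_{d\delta(x)}$, because both are extensions of
  $(d\delta(x),dh(x))$. Differentiating in $(y,z)$ shows that they also agree
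  on $\{0\}\times\RR\times\RR^k$. These two subspaces span $V$, so
  $df_1(q(x))=\Phi_x$. By \eqref{eq:relation} and Lemma~\ref{lem:linear}, we
  have $|\delta|<\epsilon$ on $I$, and $\|f_1-f\|<\epsilon$ and
  $\|df_1-\varphi\|<\epsilon$ on $A_\delta$. The last two inequalities persist
  near $A_\delta$ by continuity.
\end{proof}

\subsection{Ampleness from cones of lines}\label{sec:cones}

\begin{proof}[Proof of the second part of the main theorem]
  The last left-hand side in \eqref{eq:relation} equals
  $\|(W\circ p-\varphi(x,y,0))\circ\pi_Y\|$ by Lemma~\ref{lem:linear}. So all
  three are continuous on the open set of jets with $(x,y,0)\in U$, and the
  relation is open.

  For ampleness, fix a jet $\big(x,(y,w),(Y,W)\big)$ in
  $\Rel_{ha}(\sigma,\epsilon)$ and a linear form $\ell\neq0$ on $\RR^m$. The
  set \eqref{eq:slice} is
  \[
    \Omega=\big\{(a,b)\in\RR\times\RR^n \;\big|\;
      \big(x,(y,w),(Y+a\ell,\,W+b\ell)\big)\in\Rel_{ha}(\sigma,\epsilon)\big\}.
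  \]
  The first two conditions in \eqref{eq:relation} do not involve $(a,b)$, so
  only the last one matters. Lemma~\ref{lem:linear} gives an extension $\Phi$
  of $(Y,W)$ with $\|\Phi-\varphi(x,y,0)\|<\epsilon$. Let $g=\Phi(0,1,0)$ and,
  for $c\in\RR^n$, define the linear map
  \[
    \Psi_c(u,s,z)=\Phi(u,s,z)+(s-Yu)\,c .
  \]
  Since $\Psi_0=\Phi$, there is $r>0$ such that
  $\|\Psi_c-\varphi(x,y,0)\|<\epsilon$ whenever $\|c\|<r$. For every $a\in\RR$
  and $u\in\RR^m$,
  \[
    \Psi_c\big(u,\,Yu+a\ell(u),\,0\big)=Wu+a\ell(u)\,(g+c),
  \]
  that is, $\Psi_c$ is an extension of $\big(Y+a\ell,\,W+a(g+c)\ell\big)$. By
  Lemma~\ref{lem:linear} again, $\Omega$ contains the double cone
  \[
    C=\big\{a\,(1,g+c)\;\big|\; a\in\RR,\ \|c\|<r\big\}.
  \]
  This is a union of lines through $0$, so it is path-connected and contains
  $0$. Finally, given any $(a,b)\in\RR\times\RR^n$, choose $t>\|b-ag\|/r$ and
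  put $c=(b-ag)/t$. Then $\|c\|<r$ and
  \[
    (a,b)=\tfrac12\big[(a+t)(1,g+c)+(a-t)(1,g-c)\big]
  \]
  is the midpoint of two points of $C$. So the convex hull of $C$ is
  $\RR\times\RR^n$, and the relation is ample.
\end{proof}

\begin{remark}
  The cone argument uses nothing about the allowed maps $\Phi$ except that they
  form an open set. It therefore proves, for every open
  $\mathcal S\subset J^1(V,\RR^n)$, the ampleness of the induced relation
  \[
    \big\{\big(x,(y,w),(Y,\Phi\circ\iota_Y)\big)\;\big|\;
      \big((x,y,0),w,\Phi\big)\in\mathcal S,\ Y\in\Hom(\RR^m,\RR)\big\}.
  \]
\end{remark}

\begin{thebibliography}{Gro86}

\bibitem[EM01]{EM01}
Y.~Eliashberg and N.~Mishachev,
\emph{Holonomic approximation and Gromov's $h$-principle},
2001, arXiv:math/0101196.

\bibitem[EM02]{EM02}
Y.~Eliashberg and N.~Mishachev,
\emph{Introduction to the $h$-principle},
Graduate Studies in Mathematics 48, American Mathematical Society, 2002.

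\bibitem[Gro73]{Gro73}
M.~Gromov,
\emph{Convex integration of differential relations.~I},
Izv. Akad. Nauk SSSR Ser. Mat. 37 (1973), 329--343.

\bibitem[Gro86]{Gro86}
M.~Gromov,
\emph{Partial differential relations},
Springer, 1986.

\bibitem[MT21]{MT}
P.~Massot and M.~Theillière,
\emph{Holonomic approximation through convex integration},
2021, arXiv:2107.04344; published in Int. Math. Res. Not.
Section numbers refer to the arXiv version.

\bibitem[Spr05]{Spr05}
D.~Spring,
\emph{Directed embeddings of closed manifolds},
Commun. Contemp. Math. 7 (2005).

\end{thebibliography}

\end{document}
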